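# The central limit theorem for local-time statistics of threshold diffusions: all test functions and measurable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazzonetto proved a functional central limit theorem (CLT) for high-frequency approximations of the local time of oscillating-skew Brownian motion, under a moment condition of order $\gamma>3$ on the test function. We determine exactly which Borel test functions satisfy this CLT. In particular, the optimal moment order is $1/2$. We also prove the CLT for skew diffusions with drift and a merely measurable diffusion coefficient, which settles an extension left open in that paper.

## 1. Setting and previous results

Place the threshold at $0$. Let $X$ be a continuous adapted process with symmetric local time $L$ at $0$, satisfying

$$X_t=x_0+\int_0^t b_s\,ds+\int_0^t\sigma(X_s)\,dW_s+\beta L_t,\qquad \beta\in[-1,1].\tag{1}$$

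If $|\beta|=1$, the state space is $\{\beta x\ge0\}$. *Oscillating-skew Brownian motion* (OSBM) is the case $b=0$, $\sigma=\sigma_\infty:=\sigma_-1_{(-\infty,0)}+\sigma_+1_{[0,\infty)}$, with $\sigma_\pm>0$. For Borel $f:\mathbb R^2\to\mathbb R$, put

$$\varepsilon^n_t(f)=\frac1{\sqrt n}\sum_{k=2}^{\lfloor nt\rfloor}f(\sqrt nX_{(k-1)/n},\sqrt nX_{k/n}),\qquad Z^n(f,c)=n^{1/4}\big(\varepsilon^n(f)-cL\big).$$

The term $k=1$ is omitted because our hypotheses on $f$ ignore null sets. It may be restored whenever $x_0=0$ or $|f(x,y)|\le Ce^{a|x-y|}$; see the end of Section 4.

The arrow $\Rightarrow$ denotes stable convergence in law in $\mathbb D([0,\infty))$, and $B$ is a Brownian motion independent of the original space.

Let $\mathcal I_\gamma$ be the class of $f$ with $|f(x,y)|\le\bar f(x)e^{a|x-y|}$ for some $a\geq 0$ and some bounded $\bar f$ satisfying $\int|x|^\gamma\bar f\,dx<\infty$.

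**Previous results.**

- Borodin [B] proved such CLTs for Brownian motion, and Jacod [J] for diffusions with regular coefficients.
- Mazzonetto [M, Theorem 1] proved $Z^n(f,c)\Rightarrow\sqrt K B_L$ for OSBM and $f\in\mathcal I_\gamma$, $\gamma>3$.
- For piecewise $C^1$ coefficient $\sigma$ and bounded drift, [M, Theorem 2] treats only $f=1_{\{xy<0\}}$. General $f$ is explicitly left open.
- Lejay–Mazzonetto and Robert applied the CLT of [M] to particular estimators. Anagnostakis and Anagnostakis–Mazzonetto obtained first-order limits for sticky thresholds.

For related functionals of random walks, weaker moment assumptions appear in [BI]. For continuous-time Brownian integrals, the energy condition used below is a classical sufficient condition (Papanicolaou–Stroock–Varadhan, Kasahara–Kotani). For singular thresholds, the results of [M] are the strongest CLTs I know. Apart from [M], this account is from memory.

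## 2. New results

For a Borel coefficient $s$ bounded away from $0$ and $\infty$, let $\mathbb P^s_x$ be the law of (1) with $b=0$, $\sigma=s$, $x_0=x$. Set

$$\mu_s(dx)=\frac{1+\beta\operatorname{sgn}x}{s(x)^2}\,dx,\qquad \Pi_s(dx,dy)=\mu_s(dx)\,\mathbb P^s_x(X_1\in dy).$$

We drop the index when $s=\sigma_\infty$. Write $\nabla v(x,y)=v(y)-v(x)$. We use three classes of functions.

**The finite-energy class $\mathcal H$** consists of those $f\in L^2(\Pi)$ for which, with $g(x)=\mathbb E_xf(x,X_1)$, there are constants $c_\pm$ such that

$$T(x)=c_+-\int_0^xg\,d\mu\quad(x>0),\qquad T(x)=-c_-+\int_x^0g\,d\mu\quad(x<0)$$

belongs to $L^2(dx)$. These constants are unique, and we put $c(f)=c_++c_-$. If also $f\in L^1(\Pi)$, then $c(f)=\Pi(f)$.

**The class $\mathcal D$** consists of those $f$ with

$$\iint\big(f^2+(1+|x|)^{1/2}|f|\big)e^{-\kappa(x-y)^2}dx\,dy<\infty\quad\text{for all }\kappa>0.$$

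Clearly $\mathcal I_{1/2}\subset\mathcal D$. Step 1 of Proposition 7 shows that $\mathcal D\subset\mathcal H$.

**The negligible class $\mathcal N$** consists of the Borel functions $v$ with

$$\lim_{R\to\infty}R\,\mu\{|x|\le R:\ |v(x)|>\epsilon\sqrt R\}=0\quad\text{for all }\epsilon>0.$$

To define the variance, let $\psi(z)=\frac1{1-z}+\frac1{\log z}$, which extends continuously to $[0,1]$. The transition operator $P_1$ is self-adjoint on $L^2(\mu)$ with spectrum in $[0,1]$. For $f\in\mathcal H$, put

$$u(x)=2\int_0^x\frac{T(z)\,dz}{1+\beta\operatorname{sgn}z}+\psi(P_1)g(x),$$

$$K(f)=\int\mathbb E_x\Big[\big((f+\nabla u)(x,X_1)-c(f)L_1\big)^2\Big]\mu(dx).\tag{2}$$

The proof shows that $K(f)<\infty$.

**Theorem 1 (all test functions).** *Let $X$ be an OSBM, let $f$ be any real Borel function, and let $c\in\mathbb R$. The following are equivalent.*

- (a) *For $x_0=0$, $Z^n(f,c)\Rightarrow\sqrt KB_L$ for some constant $K\ge0$.*
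- (b) *The same holds for every $x_0$.*
- (c) *$f=f_0+\nabla v$ with $f_0\in\mathcal H$, $c(f_0)=c$ and $v\in\mathcal N$.*

*In that case $K=K(f_0)$. If $f\ge0$ or $f\in L^2(\Pi)$, these statements are also equivalent to each of the following.*

- (d) *For $x_0=0$, the sequence $\sup_{t\le1}|Z^n_t(f,c)|$ is tight.*
- (e) *$f\in\mathcal H$ and $c=c(f)$.*

Thus for $f\ge0$ the CLT holds if and only if

$$c=\Pi(f)<\infty,\qquad\Pi(f^2)<\infty,\qquad\int_0^\infty\Pi\big(f1_{\{|x|>R\}}\big)^2dR<\infty.\tag{3}$$

**Theorem 2 (measurable coefficients).** *Let $X$ satisfy (1), where $b$ is progressive with $\int_0^tb_s^2ds<\infty$ a.s. for all $t$. Let $\sigma>0$ be Borel, with $\sigma$ and $1/\sigma$ locally bounded, and suppose that*

$$\lim_{\delta\downarrow0}\frac1\delta\int_{-\delta}^\delta|\sigma-\sigma_\infty|\,dx=0.\tag{4}$$

*Put $\sigma_n(x)=\sigma(x/\sqrt n)$ for $|x|\le\sqrt n$, and $\sigma_n=\sigma_\infty$ elsewhere. For $f\in\mathcal D$, let $c_n=\Pi_{\sigma_n}(f)$.*

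1. *We have $c_n\to\Pi(f)$ and $Z^n(f,c_n)\Rightarrow\sqrt{K(f)}B_L$.*
2. *If $|\sigma(x)-\sigma_\infty(x)|=o(|x|^{1/2})$ as $x\to0$, then $Z^n(f,\Pi(f))\Rightarrow\sqrt{K(f)}B_L$.*

No regularity is required away from the threshold. When $\beta=0$, part 1 applies at every Lebesgue point of $\sigma$, hence at almost every level.

**Corollary 3 (both exponents are optimal).** *The CLT for OSBM holds for all $f\in\mathcal I_\gamma$ if and only if $\gamma\ge1/2$. In Theorem 2(2), $o(|x|^{1/2})$ cannot be replaced by $O(|x|^{1/2})$.*

*Proof.* For $\gamma\ge1/2$ we have $\mathcal I_\gamma\subset\mathcal H$. The function $f=(1+|x|)^{-3/2}$ lies in $\mathcal I_\gamma$ for every $\gamma<1/2$ and violates (3). For this function even (d) fails, whatever $c$ is.

Next take $\beta=0$, $b=0$, $\sigma^{-2}=1+|x|^{1/2}$ and $f=1_{[0,1]}(x)$. Then $\Pi(f)=1$ and $c_n=1+\frac23n^{-1/4}$. Theorem 2(1) gives $Z^n(f,1)\Rightarrow\sqrt{K(f)}B_L+\frac23L$. ∎

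**Origin of the methods.** Sufficiency uses a martingale approximation, as in [J, M]. In place of their truncated series, we solve the Poisson equation exactly by spectral calculus, in the spirit of Gordin and Kipnis–Varadhan. Necessity uses return times, as in X. Chen's work on ergodic chains, and a resampling argument related to that of Dolgopyat–Sarig. No result of [M] is used.

## 3. Natural scale and kernel estimates

### Reduction

Until the proof of Theorem 2, assume that $b=0$ and that $\sigma$ is bounded away from $0$ and $\infty$. Define

$$\theta(y)=(1+\beta)y^+-(1-\beta)y^-\quad(|\beta|<1),\qquad\theta(y)=\beta|y|\quad(|\beta|=1).$$

By the Itô–Tanaka formula and uniqueness in law, $(X,L)$ has the law of $(\theta(Y),L(Y))$, where

$$dY_t=\rho(Y_t)^{-1/2}dW_t,\qquad\rho=(\theta'/\sigma\circ\theta)^2,\qquad\Lambda^{-1}\le\rho\le\Lambda$$

for some $\Lambda$. Uniqueness in law is the standard time-change result, combined with Skorokhod's lemma when $|\beta|=1$. Stable convergence of functionals of $X$ depends only on the law of $X$, since test variables may be conditioned on $X$.

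The map $\theta$ is Lipschitz and positively homogeneous, and it sends $m=\rho\,dy$ to $\mu_\sigma$. Composition with $\theta$ preserves $\mathcal D$. It preserves membership and non-membership in $\mathcal H$ and $\mathcal N$, as well as the constants $c(f)$ and $K(f)$.

When $|\beta|=1$, a decomposition (c) for $Y$ can be averaged under $(x,y)\mapsto(-x,-y)$. This makes $v$ even and yields a decomposition for $X$.

It therefore suffices to work with $Y$, that is, with $\beta=0$. Its local times are jointly continuous, and

$$\int_0^t\varphi(Y_s)\,ds=\int\varphi(x)L^x_t\,m(dx).$$

Also $L=L^0$ is locally $1/3$-Hölder in time, being a Brownian local time composed with a Lipschitz time change.

### Standard facts

Below, $C$ and $\kappa$ are positive constants that may change from line to line. In the kernel estimates they depend only on $\Lambda$.

The process $Y$ has Dirichlet form $\frac12\int(\varphi')^2dx$ on $H^1(\mathbb R)\subset L^2(m)$. It has a continuous symmetric transition density $p_t(x,y)$ with respect to $m$ [IM]. In the bi-Lipschitz coordinate $z=\int_0^x\rho$, its generator is $\frac12\partial_z(\rho\,\partial_z)$. Aronson's bounds [A] therefore give

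$$C^{-1}t^{-1/2}e^{-C(x-y)^2/t}\le p_t(x,y)\le Ct^{-1/2}e^{-\kappa(x-y)^2/t}.\tag{5}$$

In particular, for every starting point,

$$\mathbb E_x\sum_{k=1}^N|\varphi(Y_k)|\le C\sqrt N\,\|\varphi\|_1.\tag{6}$$

Kac's moment formulas state that

$$\begin{aligned}
\mathbb E_x[L_1;Y_1\in dy]&=q(x,y)\,m(dy),\qquad q(x,y)=\int_0^1p_s(x,0)p_{1-s}(0,y)\,ds,\\
\mathbb E_xL_1^j&=j!\int_{s_i>0,\ \sum s_i\le1}p_{s_1}(x,0)\prod_{i=2}^jp_{s_i}(0,0)\,ds.
\end{aligned}\tag{7}$$

Hence $q\le Ce^{-\kappa(x^2+y^2)}$ and $\mathbb E_xL_1^j\le C_je^{-\kappa x^2}$. The function $\ell(x)=\mathbb E_xL_1$ satisfies $m(\ell)=1$.

Since $(1-z)\psi(z)=1-\int_0^1z^sds$, the spectral theorem shows that for $g\in L^2(m)$ the function $w=\psi(P_1)g$ satisfies

$$w-P_1w=g-\int_0^1P_sg\,ds\quad\text{a.e.},\qquad\|w\|_2\le C\|g\|_2.\tag{8}$$

Let $\|\cdot\|_{(\kappa)}$ denote the norm of $L^2(e^{-\kappa(x-y)^2}dx\,dy)$. From $\|U(\cdot+z)-U\|_2\le|z|\,\|U'\|_2$ we get, for every $\kappa>0$,

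$$\|\nabla U\|_{(\kappa)}\le C_\kappa\|U'\|_2,\qquad\|\nabla w\|_{(\kappa)}\le C_\kappa\|w\|_2.\tag{9}$$

### Dependence on the coefficient

**Lemma 4.** *If $\rho,\tilde\rho$ take values in $[\Lambda^{-1},\Lambda]$, their kernels satisfy*

$$|p_t-\tilde p_t|(x,y)\le\frac Ct\int|\rho-\tilde\rho|(z)\,e^{-\kappa[(x-z)^2+(y-z)^2]/t}dz.$$

*Proof.* We first bound the time derivative. For $s<t/2$,

$$p_t(x,y)=\langle p_s(x,\cdot),P_{t-2s}p_s(y,\cdot)\rangle_m.$$

Differentiate twice in $t$ using the spectral theorem, and then take $s=t/4$. This gives $|\partial_t^2p_t|\le Ct^{-5/2}$.

On the time interval $[t,2t]$, (5) bounds the kernel by $Ct^{-1/2}\epsilon^2$, where $\epsilon=e^{-\kappa(x-y)^2/(4t)}\le1$. Taylor's formula with step $t\epsilon$ gives, after decreasing $\kappa$,

$$|\partial_tp_t(x,y)|\le Ct^{-3/2}e^{-\kappa(x-y)^2/t}.\tag{10}$$

The resolvent kernel $G_\lambda=\int_0^\infty e^{-\lambda t}p_t\,dt$ is the reproducing kernel of $H^1$ for the form $\frac12\int\varphi'\phi'+\lambda\int\varphi\phi\rho$. Evaluate this form, and the corresponding one for $\tilde\rho$, on the pair $G_\lambda(x,\cdot)$, $\tilde G_\lambda(y,\cdot)$. Subtracting gives

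$$(G_\lambda-\tilde G_\lambda)(x,y)=\lambda\int G_\lambda(x,z)(\tilde\rho-\rho)(z)\tilde G_\lambda(z,y)\,dz.$$

Put $a_z(s)=p_s(x,z)$ and $\tilde a_z(s)=\tilde p_s(z,y)$. Dividing by $\lambda$ and inverting the Laplace transform yields

$$\int_0^t(p_s-\tilde p_s)(x,y)\,ds=\int(\tilde\rho-\rho)(z)\,(a_z*\tilde a_z)(t)\,dz.$$

Splitting the convolution at $t/2$ shows that

$$(a_z*\tilde a_z)'(t)=a_z(\tfrac t2)\tilde a_z(\tfrac t2)+\int_0^{t/2}\big[a_z(s)\tilde a_z'(t-s)+\tilde a_z(s)a_z'(t-s)\big]ds.$$

By (5) and (10), its absolute value is at most $Ct^{-1}e^{-\kappa[(x-z)^2+(y-z)^2]/t}$. We may therefore differentiate under the $z$-integral, which proves the lemma. ∎

The rescaled process $Y^n_t=\sqrt nY_{t/n}$ has coefficient $\rho_n=\rho(\cdot/\sqrt n)$ and local time $\sqrt nL_{t/n}$. We index its objects by $n$. For example,

$$\Pi_n(dx,dy)=p_1^n(x,y)\rho_n(x)\rho_n(y)\,dx\,dy.$$

**Lemma 5.** *Let $\rho,\tilde\rho$ be as in Lemma 4, with $|\rho-\tilde\rho|(x)=o(|x|^{1/2})$ as $x\to0$. Then $\Pi_n(f)-\tilde\Pi_n(f)=o(n^{-1/4})$ for every $f\in\mathcal D$.*

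*Proof.* Put $\delta_n=n^{1/4}|\rho_n-\tilde\rho_n|$. For $z\ne0$ we have $\delta_n(z)\to0$ and $\delta_n(z)\le C|z|^{1/2}$. By (5) and Lemma 4, $n^{1/4}|\Pi_n(f)-\tilde\Pi_n(f)|$ is at most

$$C\iint|f|e^{-\kappa(x-y)^2}\Big[\delta_n(x)+\delta_n(y)+\int\delta_n(z)e^{-\kappa(x-z)^2}dz\Big]dx\,dy.$$

The bracket tends to zero a.e. and is bounded by $C(1+|x|)^{1/2}(1+|x-y|)^{1/2}$. Dominated convergence applies. ∎

## 4. Proof of the limit theorems

Assume (4). Then $\rho_n\to\rho_\infty$ in $L^1_{\rm loc}$, where $\rho_\infty$ is the two-valued coefficient corresponding to $\sigma_\infty$. By Lemma 4, $p_t^n\to p_t^\infty$ pointwise.

**Lemma 6.** *If $v_n\to v$ in $L^1(dx)$, then, locally uniformly in $t$ in probability,*

$$n^{-1/2}\sum_{k=1}^{\lfloor nt\rfloor-1}v_n(Y_k^n)\longrightarrow m_\infty(v)L_t.$$

*Proof.* By (6), we may assume that $v_n=v$ is continuous with compact support. Let $w_n=\psi(P_1^n)v$. By (8), the variables

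$$v(Y^n_{k-1})-\int_{k-1}^kv(Y_s^n)\,ds+w_n(Y_k^n)-w_n(Y^n_{k-1}),\qquad k\ge2,$$

are martingale differences. Their conditional variance is a function of $Y^n_{k-1}$. By invariance of $m_n$, this function has integral at most $C\|v\|_2^2$.

Doob's inequality, (6), and $\max_kw_n(Y_k^n)^2\le\sum_kw_n(Y_k^n)^2$ give

$$\mathbb E\max_{1\le j\le nt}\Big|\sum_{k=1}^{j-1}v(Y_k^n)-\int_1^jv(Y_s^n)\,ds\Big|^2\le C\sqrt{nt}\,\|v\|_2^2.$$

Finally,

$$n^{-1/2}\int_0^{nt}v(Y_s^n)\,ds=\int v(x)\rho_n(x)L_t^{x/\sqrt n}dx\longrightarrow m_\infty(v)L_t$$

locally uniformly, by joint continuity of local time. ∎

We use Jacod's stable limit theorem [JS, IX.7.28] in the natural filtration of $Y$. By uniqueness in law, $Y$ has the predictable representation property, so bounded martingales orthogonal to $Y$ are constant. The theorem then takes the following form.

> Let $\chi_k^n$ be square-integrable martingale differences for $(\mathcal F_{k/n})$, and write $\mathbb E'$ for conditioning on $\mathcal F_{(k-1)/n}$. Suppose that for all $t,\epsilon>0$, in probability and with sums over $k\le nt$,
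> $$\sum\mathbb E'(\chi_k^n)^2\to KL_t,\qquad\sum\mathbb E'[(\chi_k^n)^2;|\chi_k^n|>\epsilon]\to0,\qquad\sum\mathbb E'[\chi_k^n(Y_{k/n}-Y_{(k-1)/n})]\to0.$$
> Then $\sum_{k\le n\cdot}\chi_k^n\Rightarrow\sqrt KB_L$.

**Proposition 7.** *We have $Z^n(f,c_n)\Rightarrow\sqrt{K(f)}B_L$ in each of the following cases.*

- (A) *$f\in\mathcal D$ and $c_n=\Pi_n(f)$. In this case also $c_n\to\Pi_\infty(f)$.*
- (B) *$\rho=\rho_\infty$, $f\in\mathcal H$ and $c_n=c(f)$.*

*Proof.* By the subsequence principle, we may assume $\rho_n\to\rho_\infty$ a.e. In case (B), none of the functions constructed below depends on $n$.

**Step 1: the corrector.** For $n\le\infty$, let $g_n(x)=\mathbb E^n_xf(x,Y_1)$. We claim there are functions $T_n$ such that

$$T_n'=c_n\delta_0-g_n\rho_n,\qquad c_n\to c_\infty,\qquad g_n\to g_\infty\ \text{ and }\ T_n\to T_\infty\ \text{ in }L^2.\tag{11}$$

In case (B) this is the definition of $\mathcal H$. In case (A), the $g_n$ are dominated by

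$$C\int|f(x,y)|e^{-\kappa(x-y)^2}dy\ \in\ L^2(dx)\cap L^1\big((1+|x|)^{1/2}dx\big).$$

They converge a.e., hence in both spaces. In particular $c_n\to c_\infty$. Set $T_n(x)=\int_x^\infty g_n\rho_n$ for $x>0$, and $T_n(x)=-\int_{-\infty}^xg_n\rho_n$ for $x<0$. Minkowski's integral inequality gives $\|T_n\|_2\le\int|x|^{1/2}|g_n|\rho_n\,dx$, and likewise

$$\|T_n-T_\infty\|_2\le\int|x|^{1/2}|g_n\rho_n-g_\infty\rho_\infty|\,dx\to0.$$

This proves (11), and also the inclusion $\mathcal D\subset\mathcal H$.

Define

$$U_n(x)=2\int_0^xT_n,\qquad w_n=\psi(P_1^n)g_n,\qquad u_n=U_n+w_n,\qquad h_n=f+\nabla u_n.$$

By (5) and dominated convergence, $P_1^n\to P_1^\infty$ strongly on $L^2(dx)$. The norms of $L^2(m_n)$ are uniformly equivalent. Uniform approximation of $\psi$ by polynomials therefore gives $w_n\to w_\infty$ in $L^2$.

By (9), in case (A) we have $h_n\to h_\infty$ in every norm $\|\cdot\|_{(\kappa)}$. In case (B) we have $h_n=h_\infty\in L^2(\Pi)$.

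**Step 2: the martingale.** Under $\mathbb P_x^n$, the Itô–Tanaka formula and (11) give

$$U_n(Y_1)-U_n(x)=2\int_0^1T_n(Y_s)\,dY_s+c_nL_1-\int_0^1g_n(Y_s)\,ds.$$

The stochastic integral is square-integrable by (5). Together with (8), this shows that $D_n=h_n(Y_0,Y_1)-c_nL_1$ satisfies $\mathbb E_x^nD_n=0$ for a.e. $x$.

For $k\ge2$ the variable $Y^n_{k-1}$ has a density. Hence

$$\chi_k^n=n^{-1/4}\Big(h_n(Y^n_{k-1},Y_k^n)-c_n\sqrt n\,(L_{k/n}-L_{(k-1)/n})\Big),\qquad k\ge2,$$

are martingale differences. With $j=\lfloor nt\rfloor\vee1$,

$$Z_t^n(f,c_n)=\sum_{k=2}^j\chi_k^n-n^{-1/4}\big(u_n(Y_j^n)-u_n(Y_1^n)\big)+c_nn^{1/4}(L_{j/n}-L_{1/n}-L_t).\tag{12}$$

**Step 3: the remainders.** The last term of (12) vanishes locally uniformly, by Hölder continuity of $L$.

Since $T_\infty\in L^2$, we have $U_\infty(x)=o(|x|^{1/2})$ at infinity. Also $|U_n-U_\infty|(x)\le2|x|^{1/2}\|T_n-T_\infty\|_2$. As $\max_{k\le nt}|Y_k^n|\le\sqrt n\sup_{s\le t}|Y_s|$, it follows that $n^{-1/4}\max_{k\le nt}|U_n(Y_k^n)|\to0$ a.s.

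By (6) and the $L^2$ convergence of $w_n$,

$$\mathbb P\Big(\max_{1\le k\le nt}|w_n(Y_k^n)|>\epsilon n^{1/4}\Big)\le\frac{C\sqrt t}{\epsilon^2}\int w_n^2\,1_{\{|w_n|>\epsilon n^{1/4}\}}dx\to0.$$

It remains to check Jacod's three conditions.

**Step 4: the variance.** Put $V_n(x)=\mathbb E_x^nD_n^2$. By (7),

$$V_n(x)=\int\big(h_n^2p_1^n-2c_nh_nq_n\big)(x,y)\,\rho_n(y)\,dy+c_n^2\,\mathbb E_x^nL_1^2.$$

The functions $p_1^n$, $q_n$ and $\mathbb E^n_xL_1^2$ converge pointwise and obey uniform Gaussian bounds. Step 1 therefore gives $V_n\to V_\infty$ in $L^1(dx)$. By Lemma 6,

$$\sum_{2\le k\le nt}\mathbb E'(\chi_k^n)^2=n^{-1/2}\sum_{2\le k\le nt}V_n(Y^n_{k-1})\to m_\infty(V_\infty)L_t=K(f)L_t.$$

**Step 5: the Lindeberg condition.** By (6), the expected Lindeberg sum is at most

$$C\sqrt t\int\mathbb E_x^n\big[D_n^2;|D_n|>\epsilon n^{1/4}\big]dx.$$

Apply the inequality $(a+b)^21_{\{|a+b|>2R\}}\le4a^21_{\{|a|>R\}}+4b^21_{\{|b|>R\}}$. The contribution of $h_n$ vanishes by the last paragraph of Step 1. That of $c_nL_1$ vanishes because $\sup_n\int\mathbb E_x^nL_1^3\,dx<\infty$.

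**Step 6: orthogonality.** By conditional Cauchy–Schwarz, the third sum in Jacod's theorem is bounded in absolute value by

$$Cn^{-3/4}\sum_{2\le k\le nt}V_n(Y^n_{k-1})^{1/2}.$$

Split this sum according to whether $|Y^n_{k-1}|\le R$. Apply (6) to the first part, and Cauchy–Schwarz followed by (6) to the second. The expectation is at most

$$C_t\,n^{-1/4}\big(R\|V_n\|_1\big)^{1/2}+C_t\Big(\int_{|x|>R}V_n\,dx\Big)^{1/2}.$$

Let $n\to\infty$ and then $R\to\infty$. Jacod's theorem and (12) complete the proof. ∎

### Proof of Theorem 2

Fix a horizon $t$ and $N>1\vee|x_0|$. Let $\sigma^{[N]}$ equal $\sigma$ on $[-N,N]$ and $\sigma_\infty$ elsewhere. Proposition 7(A) applies to the driftless equation with coefficient $\sigma^{[N]}$. By Lemma 5, its centring differs by $o(n^{-1/4})$ from the one for $\sigma^{[1]}$, which is the $c_n$ of Theorem 2.

Let

$$\zeta_N=t\wedge\inf\Big\{s:\ |X_s|\ge N\ \text{ or }\int_0^s\frac{b_r^2}{\sigma(X_r)^2}\,dr\ge N\Big\}.$$

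Girsanov's theorem gives $\mathbb Q_N\sim\mathbb P$ under which $X$ solves that driftless equation up to $\zeta_N$. On an extension of the space, continue it after $\zeta_N$ as a driftless solution.

Stable convergence permits integrable test variables. We apply it to the continued process with test variable $\xi1_{\{\zeta_N=t\}}\,d\mathbb P/d\mathbb Q_N$, where $\xi$ is bounded. Since $\mathbb P(\zeta_N=t)\to1$ as $N\to\infty$, part 1 follows on $[0,t]$. The limit is continuous and $t$ is arbitrary, so part 1 holds on $[0,\infty)$.

Under the hypothesis of part 2, Lemma 5 gives $c_n-\Pi(f)=o(n^{-1/4})$. ∎

### Proof of (c) ⟹ (b) in Theorem 1

Apply Proposition 7(B) to $f_0$. The sum of $\nabla v$ telescopes. By (6), for every $a>0$,

$$\mathbb P\Big(\max_{1\le k\le nt}|v(Y_k^n)|>\epsilon n^{1/4}\Big)\le\mathbb P\Big(\sup_{s\le t}|Y_s|>a\Big)+C\sqrt{nt}\;m\{|x|\le a\sqrt n:\ |v|>\epsilon n^{1/4}\}.$$

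The last term vanishes as $n\to\infty$ because $v\in\mathcal N$. Then let $a\to\infty$. ∎

**The omitted first term.** By (5), $f(Y_0^n,Y_1^n)$ is tight if $Y_0=0$ or $|f|\le Ce^{a|x-y|}$. Its contribution to $Z^n$ is then $O_{\mathbb P}(n^{-1/4})$, and it remains negligible after the localisation above. Thus our results contain the CLTs of [M] with the original indexing.

## 5. Necessity

From now on $\rho=\rho_\infty$. Under $\mathbb P_0$, each $Y^n$ has the law of $Y$, and $L_1>0$ a.s. The main step shows that tightness alone forces a square-integrable martingale decomposition.

**Proposition 8.** *Suppose (d) holds for a real Borel function $f$. Then there is a real Borel function $u$ such that*

$$h=f+\nabla u\in L^2(\Pi),\qquad\mathbb E_xh(x,Y_1)=c\,\ell(x)\quad\text{for a.e. }x.$$

*In particular, $h\in\mathcal H$ and $c(h)=c$.*

*Proof.* Put $F_k=f(Y_{k-1},Y_k)-c(L_k-L_{k-1})$, $I=[0,1)$ and $\nu=m|_I/m(I)$.

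**Step 1: returns to $I$.** By Lemma 6 and scaling, under $\mathbb P_0$,

$$N^{-1/2}\#\{k\le N:Y_k\in I\}\to m(I)L_1\quad\text{in law}.\tag{13}$$

So the chain $(Y_k)$ visits $I$ infinitely often. This holds from every starting point, because the laws of $Y_1$ are mutually equivalent.

For a start in $I$, let $0=\tau_0<\tau_1<\cdots$ be the integer times of these visits. Set

$$\tau=\tau_1,\qquad\xi_j=Y_{\tau_j},\qquad H_j=\sum_{\tau_{j-1}<k\le\tau_j}F_k.$$

Reversibility shows that $\nu$ is invariant for $(\xi_j)$. It also gives the cycle formula

$$\mathbb E_\nu\sum_{k=0}^{\tau-1}\varphi(Y_k)=\frac{m(\varphi)}{m(I)}\qquad(\varphi\ge0).\tag{14}$$

Indeed, after time reversal, the $k$th term is $m(I)^{-1}$ times the integral of $\varphi(y)\,m(dy)$ against the probability that the chain started at $y$ first lies in $I$ at time $k$.

The transition density of $(\xi_j)$ with respect to $m$ is

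$$r(x,y)=\mathbb E_x\sum_{k<\tau}p_1(Y_k,y),\qquad x,y\in I.$$

We claim that $r$ is bounded away from $0$ and $\infty$. The lower bound follows from $r\ge p_1$.

For the upper bound, (5) gives $\delta>0$ such that the chain moves from any point of $[j,j+1)$ to either prescribed adjacent unit interval with probability at least $\delta$. For $j\neq0$, it thus reaches $I$ without returning to $[j,j+1)$ with probability at least $\delta^{|j|}$. The expected number of visits to $[j,j+1)$ before $\tau$ is therefore at most $\delta^{-|j|}$. Hence

$$r\le C\sum_{j\in\mathbb Z}\delta^{-|j|}e^{-\kappa(|j|-1)^2}<\infty.$$

By (13), $\tau_J/J^2$ is tight under $\mathbb P_0$. With (d) and scaling, this shows that

$$J^{-1/2}\sum_{j=1}^JH_j\quad\text{is tight}\tag{15}$$

under $\mathbb P_0$. The law of $\xi_1$ dominates a positive multiple of $\nu$. Dropping the first block shows that (15) also holds under $\mathbb P_\nu$, which we use from now on.

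**Step 2: resampling.** Given $(\xi_j)$, the $H_j$ are independent, and the law of $H_j$ depends only on $(\xi_{j-1},\xi_j)$. In law, we may thus write $H_j=a(\xi_{j-1},\xi_j,\omega_j)$, where $a$ is a real Borel function and the $\omega_j$ are i.i.d. uniform variables independent of the chain.

Given $(\xi_{2j})_j$, the variables $G_j=H_{2j-1}+H_{2j}$ are independent. Take a conditionally independent copy $(G_j')$ and put $\Delta_j=G_j-G_j'$.

The sequence $(\Delta_j)$ is stationary and ergodic, since it is obtained from a stationary Doeblin chain by independent randomisation. Its law is invariant under changes of sign of its coordinates. By (15), $J^{-1/2}\sum_{j\le J}\Delta_j$ is tight.

For independent symmetric signs $e_j$ and real numbers $d_j$, the Paley–Zygmund inequality gives

$$\mathbb P\Big(\big(\textstyle\sum e_jd_j\big)^2\ge\tfrac12\sum d_j^2\Big)\ge\tfrac1{12}.$$

Consequently $J^{-1}\sum_{j\le J}\Delta_j^2$ is tight. The ergodic theorem now forces $\mathbb E\Delta_1^2<\infty$.

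**Step 3: the corrector on $I$.** The joint density of $\xi_0,\xi_1,\xi_2$ and the resampled midpoint is bounded above and below. So Step 2 says that

$$a(x,z,s)+a(z,y,t)-a(x,z',s')-a(z',y,t')\in L^2([0,1)^8).\tag{16}$$

By Fubini's theorem we may freeze $(y,t,z',s',t')$ at a value for which this is square-integrable in $(x,z,s)$. This gives real Borel functions $\alpha,\alpha_1$ with

$$a(x,z,s)-\alpha(x)-\alpha_1(z)\in L^2.$$

Substituting into (16) shows that $(\alpha+\alpha_1)(z)-(\alpha+\alpha_1)(z')\in L^2$, and hence that $\alpha+\alpha_1\in L^2$. Therefore

$$\tilde H_j=H_j+\alpha(\xi_j)-\alpha(\xi_{j-1})\in L^2(\mathbb P_\nu).$$

Its mean is zero, by (15) and the ergodic theorem.

Since $r$ is bounded below, the transition operator $Q$ of $(\xi_j)$ is a strict contraction on the centred functions in $L^2(\nu)$. So we can solve $(1-Q)\alpha_2(x)=\mathbb E_x\tilde H_1$ in $L^2(\nu)$. Set $u=\alpha+\alpha_2$ on $I$. Then

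$$\Xi=H_1+u(Y_\tau)-u(Y_0)$$

is square-integrable, and $\mathbb E_\nu[\Xi\mid Y_0]=0$.

**Step 4: extension to the line.** For $x\notin I$, define

$$u(x)=\mathbb E_x\Big[\sum_{k=1}^\tau F_k+u(Y_\tau)\Big],$$

where $\tau$ is still the first positive integer time in $I$. This expectation exists for a.e. $x$, by integrability of $\Xi$, the Markov property at time $1$, and $p_1>0$. Set $u=0$ on the exceptional null set.

Let $D_k=F_k+u(Y_k)-u(Y_{k-1})$. The Markov property gives

$$\mathbb E_\nu[\Xi\mid\mathcal F_j]=\sum_{k=1}^{j\wedge\tau}D_k,\qquad j\ge0.$$

Orthogonality of martingale increments and (14) yield

$$\int\mathbb E_xD_1^2\,m(dx)=m(I)\,\mathbb E_\nu\Xi^2<\infty.$$

The martingale property and (14) also give $\mathbb E_xD_1=0$ for a.e. $x$.

Now $h(Y_0,Y_1)=D_1+cL_1$ and $\int\mathbb E_xL_1^2\,m(dx)<\infty$. This proves both assertions about $h$. Finally, $\ell$ has Gaussian tails and $m(\ell)=1$, so $h\in\mathcal H$ and $c(h)=c$. ∎

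### Proof of (a) ⟹ (c)

Statement (a) implies (d), so Proposition 8 provides $u$ and $h$ with $f=h-\nabla u$. We must show that $u\in\mathcal N$.

By Proposition 7(B), $Z^n(h,c)$ also satisfies the CLT. Put

$$R_t^n=Z_t^n(h,c)-Z_t^n(f,c)=n^{-1/4}\big(u(Y^n_{\lfloor nt\rfloor\vee1})-u(Y_1^n)\big),$$

$$\operatorname{osc}_\eta(z)=\sup\{|z_t-z_s|:\ s,t\le1,\ |L_t-L_s|\le\eta\}.$$

Each of $Z^n(h,c)$ and $Z^n(f,c)$ converges in law, jointly with $L$, to a continuous random function composed with $L$. Applying Skorokhod's representation to each of them gives

$$\lim_{\eta\downarrow0}\limsup_n\mathbb P_0\big(\operatorname{osc}_\eta(R^n)>\epsilon\big)=0\qquad(\epsilon>0).$$

Choose $M$ so that $A=\{x\in I:|u(x)|\le M\}$ has positive measure. For each $t\le1$, the interval $\{s\le1:|L_s-L_t|\le\eta\}$ carries local time at least $\eta\wedge L_1>0$. By Lemma 6, with probability tending to one, every such interval contains a time $k/n$, $k\geq1$, with $Y_k^n\in A$. On that event,

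$$\sup_{t\le1}|R_t^n|\le\operatorname{osc}_\eta(R^n)+n^{-1/4}\big(M+|u(Y_1^n)|\big).$$

The law of $Y^n$ does not depend on $n$. We conclude that

$$n^{-1/4}\max_{1\le k\le n}|u(Y_k)|\to0\quad\text{in }\mathbb P_0\text{-probability}.\tag{17}$$

Suppose that $u\notin\mathcal N$. Then there are $\epsilon,\eta>0$ and arbitrarily large $R$ for which we can choose a set

$$A_R\subset\{|x|\le R:\ |u(x)|>\epsilon\sqrt R\}\qquad\text{with}\qquad m(A_R)=\eta/R.$$

Let $n=\lceil R^2\rceil$ and $S=\sum_{n/2\le k\le n}1_{A_R}(Y_k)$. The lower bound in (5) gives $\mathbb E_0S\ge\eta/C$. The Markov property and (6) give $\mathbb E_0S^2\le(1+C\eta)\mathbb E_0S$. Hence

$$\mathbb P_0(S>0)\ge\frac{(\mathbb E_0S)^2}{\mathbb E_0S^2}\ge\frac{\eta}{C(1+C\eta)},$$

which contradicts (17). Since (b) ⟹ (a) is trivial, statements (a), (b) and (c) are equivalent. ∎

### Proof of the last part of Theorem 1

The implications (e) ⟹ (c) and (a) ⟹ (d) are immediate. It remains to prove (d) ⟹ (e) when $f\ge0$ or $f\in L^2(\Pi)$.

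Take $u$ and $h$ from Proposition 8. If $f\ge0$, then

$$0\le f(x,y)\le f(x,y)+f(y,x)=h(x,y)+h(y,x),$$

so $f\in L^2(\Pi)$ by symmetry of $\Pi$. In either case, therefore, $\nabla u\in L^2(\Pi)$.

For $\varphi\in C_c^\infty(\mathbb R)$, symmetry of $\Pi$ and (9) give

$$\Big|\int\varphi\,(g-c\ell)\,dm\Big|=\frac12\Big|\iint\nabla\varphi\,\nabla u\,d\Pi\Big|\le C\|\varphi'\|_2.$$

Also, since $m(\ell)=1$,

$$\Big|\int\varphi\ell\,dm-\varphi(0)\Big|\le\|\varphi'\|_2\int|x|^{1/2}\ell\,dm.$$

By the Riesz representation theorem, there is $T\in L^2(dx)$ with

$$\int\varphi g\,dm-c\varphi(0)=\int T\varphi'\,dx\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R).$$

Thus $T'=c\delta_0-g\rho$. This says precisely that $f\in\mathcal H$, with $c_+=T(0+)$, $c_-=-T(0-)$ and $c(f)=c$. Theorem 1 is proved. ∎
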